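\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\swapnumbers
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\calC}{\mathscr{C}}
\newcommand{\calE}{\mathscr{E}}
\newcommand{\calG}{\mathscr{G}}
\newcommand{\calH}{\mathscr{H}}
\newcommand{\calQ}{\mathscr{Q}}
\newcommand{\QQl}{\calQ_Q(\ell_2)}
\newcommand{\QQn}{\calQ_Q(\R^n)}
\newcommand{\lseg}{[\![}
\newcommand{\rseg}{]\!]}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title[Polynomial H\"older exponents]{Polynomial H\"older exponents for multiple valued maps into a Hilbert space that are almost minimizing or stationary}
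\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A map from an open subset of $\R^m$ to $\QQl$ that almost minimizes its $p$ Dirichlet energy is H\"older continuous with exponent $c(m,p)Q^{-\kappa}$, where $\kappa$ depends on $p$ only and $\kappa=3$ for $p=2$. If $p$ is not an integer, squeeze and squash stationarity can replace minimality. For $p<2$, and for $p=2<m$, there are stationary maps whose exponent is at most $CQ^{-2}$.
\end{abstract}
\maketitle

\section{Introduction}

Let $\QQl$ be the set of unordered $Q$-tuples $u=\oplus_{i=1}^Q\lseg u_i\rseg$ of points of the separable Hilbert space $\ell_2$, with the metric
$$
\calG(u,v)^2=\min_{\sigma\in S_Q}\sum_{i=1}^Q\|u_i-v_{\sigma(i)}\|^2 .
$$
For $U\subset\R^m$ open, $m\geq2$, we use the Sobolev class $W^1_p(U,\QQl)$ of \cite{BDPG}. Its members have an approximate differential almost everywhere, and we write
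$$
|Df|^2=\sum_{i=1}^Q\|Df_i\|_{\rm HS}^2,\qquad \calE_p(f,U)=\int_U|Df|^p .
$$
Sobolev's embedding settles the case $p>m$, so we assume $1<p\leq m$. We put $p'=p/(p-1)$.

Let $\omega\geq0$ be a nondecreasing function. A map $u\in W^1_p(U,\QQl)$ is \emph{$(\omega,p)$-Dir-minimizing} if
$$
\calE_p(u,B(x,r))\leq(1+\omega(r))\,\calE_p(v,B(x,r))
$$
for every ball $B(x,r)\Subset U$ and every $v$ with the same trace as $u$ on its boundary. The main theorem of P.~Bouafia, T.~De Pauw and C.~Wang \cite{BDW} states that, if $\omega(0+)=0$, such a map is H\"older continuous with some exponent $\delta(p,m,\omega,Q)>0$. We show that the exponent can be taken polynomial in $1/Q$. Set
$$
\kappa(p)=\begin{cases}
3p'/2&\text{if }1<p\leq2,\\
3&\text{if $p>2$ is not an integer},\\
6&\text{if $p\geq3$ is an integer}.
\end{cases}
$$

\begin{Theorem}\label{main}
There are $c\in(0,1)$ and $C>0$, depending only on $m$ and $p$, such that the following holds with
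$$\delta=c\,Q^{-\kappa(p)}.$$
If $u\in W^1_p(U,\QQl)$ is $(\omega,p)$-Dir-minimizing, $B(x,2r)\subset U$ and $\omega(r)\leq\delta/m$, then $u$ has a representative with
\begin{equation}\label{holder}
\calG(u(y),u(z))\leq\frac C\delta\Big(\frac{|y-z|}{r}\Big)^{\delta}\Big(r^{p-m}\calE_p(u,B(x,2r))\Big)^{1/p}
\end{equation}
for $y,z\in B(x,r)$. In particular $u\in C^{0,\delta}_{\rm loc}(U)$ whenever $\omega(0+)=0$.
\end{Theorem}

For $p=2$ and finite dimensional targets, H\"older continuity of minimizers is due to F.~J.~Almgren \cite{Almgren}; see also C.~De Lellis and E.~Spadaro \cite{DS}, and J.~Goblet and W.~Zhu \cite{GZ} for nearly minimizing maps. When $m=p=2$ the optimal exponent of minimizers is $1/Q$ \cite{DS}. When $p<m$, the proofs in \cite{DS} and \cite{BDW} go by induction on $Q$ and use a splitting lemma with constant $(\varepsilon/3)^{3^Q}$. The exponent they give is therefore at best doubly exponentially small in $Q$. We know of no earlier polynomial bound for $m\geq3$, even for Dirichlet minimizers into $\calQ_Q(\R^2)$.

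Our proof has no induction on $Q$. To the boundary data we attach a \emph{flux}, which measures the energy saved by contracting the range along the gradient of a convex function. If the flux is not small, this contraction does better than the cone (Section~\ref{sec:radial}). If it is small, most of the energy sits in thin necks that a generic skeleton of the sphere does not see. An extension from that skeleton, in the manner of S.~Luckhaus \cite{Lu} and of \cite{BDW}, then saves half the energy of the cone (Section~\ref{sec:interp}).

The same convex functions apply to stationary maps. We call $f$ \emph{squeeze stationary} if
\begin{equation}\label{squeeze}
\int_U\Big(|Df|^p\operatorname{div}X-p|Df|^{p-2}\sum_i\langle Df_i,Df_i\circ DX\rangle\Big)=0
\end{equation}
for all $X\in C^1_c(U,\R^m)$. We call it \emph{squash stationary} if
\begin{equation}\label{squash}
\int_U|Df|^{p-2}\sum_i\big\langle Df_i,\,D_xY(x,f_i)+D_yY(x,f_i)\circ Df_i\big\rangle=0
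\end{equation}
for all bounded $Y\in C^1(U\times\ell_2,\ell_2)$ with bounded derivative and compact support in $x$. Here and below, integrands containing $|Df|^{p-2}$ are $0$ where $Df=0$.

\begin{Theorem}\label{stat}
Let $1<p<m$ and assume that $p$ is not an integer. Every squeeze and squash stationary $u\in W^1_p(U,\QQl)$ satisfies \eqref{holder} on every ball $B(x,2r)\subset U$, with $\delta=c(m,p)\,Q^{-\kappa(p)}$.
\end{Theorem}

Earlier work on stationary maps concerns $p=2$. They are VMO by \cite{BDW}. For targets $\R^n$ and $m=2$, C.-C.~Lin \cite{Lin} proved continuity, and J.~Hirsch and L.~Spolaor \cite{HS} H\"older continuity. S.~Lee \cite{Lee} recently proved H\"older continuity for $m\geq3$, with an unspecified exponent depending on $m,n,Q$. Our last result shows that this exponent, like that of Theorem~\ref{stat} for $p<2$, is at most of order $Q^{-2}$.

\begin{Theorem}\label{ex}
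Assume that $1<p<2$, or that $p=2$ and $m\geq3$. For every $Q$ there is a nonzero squeeze and squash stationary map $\R^m\to\calQ_Q(\R^2)$, locally of class $W^1_p$, that is homogeneous of degree $\alpha$ with $0<\alpha\leq C(p)Q^{-2}$.
\end{Theorem}

Two questions remain open. First, we do not determine the optimal exponent. The $Q$-th root of a complex variable is Dirichlet minimizing \cite{Almgren,Sp}, so for $p=2$ and $m\geq3$ the optimal exponent lies between $c(m)Q^{-3}$ and $Q^{-1}$. By Theorem~\ref{ex} the value $Q^{-1}$ cannot follow from stationarity alone, but we do not claim that those examples minimize. Second, Theorem~\ref{stat} leaves out integer $p$, so it does not contain Lee's theorem.

Unless stated otherwise, $c$ and $C$ depend only on $m$ and $p$, and never on $Q$ or on the dimension of the target. We use three standard facts.
\begin{enumerate}
\item[(F1)] The energy is lower semicontinuous under $L^p$ convergence. On a ball, every $f\in W^1_p$ is the $L^p$ limit of Lipschitz maps whose energies converge to that of $f$ \cite{BDPG}.
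\item[(F2)] For $P\in\QQl$ the function $\calG(f,P)$ is Sobolev and $|\nabla\calG(f,P)|\leq|Df|$. On the unit ball or sphere, some value $P$ of $f$ satisfies $\int\calG(f,P)^p\leq C\int|Df|^p$. Indeed $\iint\calG(f(x),f(y))^p\leq C\int|Df|^p$, by integration along segments or arcs for Lipschitz $f$, and by (F1) in general.
\item[(F3)] If $\rho^{p-m}\calE_p(f,B(y,\rho))\leq M^p(\rho/r)^{p\delta}$ for all $y\in B(x,r)$ and $\rho\leq r$, then $\calG(f(y),f(z))\leq C\delta^{-1}M(|y-z|/r)^\delta$ on $B(x,r)$. This is Morrey's lemma applied to $\calG(f,P)$ for $P$ in a countable dense set.
\end{enumerate}

\section{Radial comparison}\label{sec:radial}

Let $B\subset\R^m$ be the unit ball and $S=\partial B$. In this section and the next, $1<p<m$ and $g:S\to\QQn$ is a Lipschitz map with $\calE_p(g,S)=1$, where $n$ is arbitrary. Put
$$
\calC(g)=\inf\{\calE_p(v,B):v\in W^1_p(B,\QQn),\ v=g\text{ on }S\}.
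$$
The cone $g(x/|x|)$ has energy $1/(m-p)$. For a convex function $\varphi$ of class $C^2$ on the target we write
$$
H_\varphi(g)=\sum_i\langle D^2\varphi(g_i)\circ Dg_i,Dg_i\rangle\geq0 .
$$

\begin{Definition}
Let $0<a\leq1$. A convex $\varphi\in C^2(\R^n)$ is \emph{$a$-admissible} if $\|\nabla\varphi\|\leq1$ and $\|D^2\varphi\|\leq1/a$. We say that $g$ has \emph{flux at most $a$} if
$$
\int_S|Dg|^{p-2}H_\varphi(g)\leq a\quad\text{for every $a$-admissible }\varphi .
$$
\end{Definition}

\begin{Lemma}\label{radial}
If $g$ does not have flux at most $a$, then
$$
\calC(g)\leq\frac1{m-p}-c\Big(\frac a{\sqrt Q}\Big)^{\max\{2,p'\}} .
$$
\end{Lemma}

\begin{proof}
Let $\varphi$ be $a$-admissible with $\int_S|Dg|^{p-2}H_\varphi(g)>a$. For $0<\tau\leq a$ with $\sigma:=\tau\sqrt Q\leq1$, define
$$
v(r\theta)=\bigoplus_i\lseg g_i(\theta)-\tau(1-r)\nabla\varphi(g_i(\theta))\rseg,\qquad 0<r\leq1,\ \theta\in S .
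$$
Then $|\partial_rv|\leq\sigma$. The symmetric matrix $M=\tau(1-r)D^2\varphi$ satisfies $0\leq M\leq I$, hence $(I-M)^2\leq I-M$. Therefore
$$
r^2|Dv|^2\leq w-t+\sigma^2,\qquad w=|Dg|^2,\quad t=\tau(1-r)H_\varphi(g)\in[0,w].
$$
Put $\bar p=\min\{p,2\}$. We have $(1-x)^{p/2}\leq1-x/2$ on $[0,1]$. Combining this with subadditivity if $p\leq2$, and with the mean value theorem if $p>2$, gives
$$
(w-t+\sigma^2)^{p/2}\leq w^{p/2}-\tfrac12w^{p/2-1}t+C\sigma^{\bar p}(1+w^{p/2}).
$$
We integrate against $r^{m-1-p}\,dr\,d\theta$ and obtain
$$
\calE_p(v,B)\leq\frac1{m-p}-c\,\frac{\sigma a}{\sqrt Q}+C\sigma^{\bar p}.
$$
Choose $\sigma=c_1(a/\sqrt Q)^{1/(\bar p-1)}$ with $c_1=c_1(m,p)\leq1$ small. Since $\bar p\leq2$, the conditions $\tau\leq a$ and $\sigma\leq1$ hold. The lemma follows because $\bar p/(\bar p-1)=\max\{2,p'\}$.
\end{proof}

We now draw two consequences of a small flux. For $P=\oplus_j\lseg P_j\rseg$ and $s\geq1$ let
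\begin{equation}\label{phi}
\varphi_{P,s}(y)=\frac1Q\sum_{j=1}^Q\sqrt{s^2+\|y-P_j\|^2}.
\end{equation}
The Hessian of $\sqrt{s^2+\|y\|^2}$ lies between $s^2(s^2+\|y\|^2)^{-3/2}I$ and $s^{-1}I$. Hence $\varphi_{P,s}$ is $a$-admissible for every $a\leq1$. Moreover, for any Sobolev map $f$, also with values in $\QQl$,
\begin{equation}\label{hess}
H_{\varphi_{P,s}}(f)\geq\frac{|Df|^2}{3Qs}\quad\text{on }\{\calG(f,P)\leq s\},
\end{equation}
since on this set each $f_i$ is within distance $s$ of some $P_j$. This proves the first consequence.

\begin{Lemma}\label{near}
If $g$ has flux at most $a$, then for all $P\in\QQn$ and $s\geq1$,
$$\int_{\{\calG(g,P)\leq s\}}|Dg|^p\leq3Qsa .$$
\end{Lemma}

For $p=2$ we need an estimate on the individual sheets. It uses ordered scalar projections, which go back to \cite{Almgren} and are also central in \cite{Lee}, and the truncation argument of L.~Boccardo and T.~Gallou\"et \cite{BG}.

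\begin{Lemma}\label{sheets}
Let $p=2<m$ and $q=1+1/m$. If $g$ has flux at most $a$, then
$$
\int_S\sum_i\|Dg_i\|_{\rm HS}^q\leq CQa^q .
$$
\end{Lemma}

\begin{proof}
Let $\xi$ be a standard Gaussian vector in $\R^n$. Define a measure on $\R$ and a number by
$$
\nu_\xi(A)=\int_S\sum_i\mathbf 1_A(\xi\cdot g_i)\,|D(\xi\cdot g_i)|^2,\qquad
J(\xi)=\sup_{|I|\geq a}\frac{\nu_\xi(I)}{|I|},
$$
where $I$ ranges over bounded closed intervals. Intervals with rational endpoints suffice, so $J$ is Borel. Also $J(\xi)\leq|\xi|^2/a$.

\emph{Step 1: $\EE J^2\leq Ca^2$.} Choose measurably intervals $I_\xi=[b_\xi-t_\xi,b_\xi+t_\xi]$ with $t_\xi\geq a/2$ and $\nu_\xi(I_\xi)\geq t_\xi J(\xi)$. Put $\psi_\xi(t)=(t_\xi^2+(t-b_\xi)^2)^{1/2}$. Then $|\psi_\xi'|\leq1$ and $0\leq\psi_\xi''\leq2/a$ on $\R$, and $\psi_\xi''\geq1/(3t_\xi)$ on $I_\xi$. Given $w(\xi)\geq0$ with $\EE w^2=1$, let
$$
\varphi(y)=\tfrac14\,\EE\big[w(\xi)\big(\psi_\xi(\xi\cdot y)-\psi_\xi(0)\big)\big].
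$$
This function is convex and $C^2$. For a unit vector $e$, the Cauchy--Schwarz inequality gives
$$
|\nabla\varphi\cdot e|\leq\tfrac14\EE[w|\xi\cdot e|]\leq\tfrac14,\qquad
D^2\varphi(e,e)\leq\frac1{2a}\EE[w(\xi\cdot e)^2]\leq\frac{\sqrt3}{2a}.
$$
So $\varphi$ is $a$-admissible, and
$$
a\geq\int_SH_\varphi(g)=\tfrac14\,\EE\Big[w\int\psi_\xi''\,d\nu_\xi\Big]\geq\tfrac1{12}\EE[wJ].
$$
Taking the supremum over $w$ completes the step.

\emph{Step 2.} Fix $\xi$ and put $M=J(\xi)+a$. Let $u_1\leq\dots\leq u_Q$ be the numbers $\xi\cdot g_i$ in increasing order. These are Lipschitz functions, and almost everywhere the pairs $(u_l,\nabla u_l)$ are a permutation of the pairs $(\xi\cdot g_i,D(\xi\cdot g_i))$. Let $u$ be one of them minus its median. By the definition of $J$,
$$
\int_{\{|u|\leq t\}}|\nabla u|^2\leq2tM\qquad(t\geq M).
$$
The Sobolev--Poincar\'e inequality on $S$ with exponent $2m/(m-2)$, applied to the truncation of $u$ at $\pm t$, yields
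$$
\calH^{m-1}\{|u|>t\}\leq C(M/t)^{m/(m-2)}\qquad(t\geq M).
$$
By H\"older's inequality, the integral of $|\nabla u|^q$ over $\{|u|\leq M\}$ is at most $CM^q$. For $j\geq0$, its integral over $\{2^jM<|u|\leq2^{j+1}M\}$ is at most
$$
CM^q\,2^{jq/2}\,2^{-j(1-q/2)m/(m-2)} .
$$
These bounds are summable because $q<m/(m-1)$. Summing also over $l$,
$$
\int_S\sum_i|D(\xi\cdot g_i)|^q\leq CQ\,(J(\xi)+a)^q .
$$

We take expectations. The right side becomes at most $CQa^q$ by Step 1. On the left, at each point and for each $i$ there is a unit tangent vector $e$ with $\|Dg_i(e)\|^2\geq\|Dg_i\|_{\rm HS}^2/m$. Hence $\EE|D(\xi\cdot g_i)|^q\geq\EE|\xi\cdot Dg_i(e)|^q\geq c\|Dg_i\|^q_{\rm HS}$.
\end{proof}

\section{Interpolation}\label{sec:interp}

Let $k\geq1$ be the integer with $k<p\leq k+1$. We first fill cells of dimension $k+1$. The next lemma also allows $p=m$. Its part (c) uses the planar construction of \cite{DS}.

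\begin{Lemma}\label{fill}
Let $\gamma:\mathbb S^k\to\QQn$ be Lipschitz. Then $\gamma$ has a $W^1_p$ extension to the unit ball of $\R^{k+1}$ whose energy is at most
\begin{enumerate}
\item[(a)] $C\calE_p(\gamma,\mathbb S^k)$, if $p<k+1$;
\item[(b)] $CQ^{3/2}\calE_p(\gamma,\mathbb S^k)$, if $p=k+1$;
\item[(c)] $CQ^{2-2/q}\big(\int_{\mathbb S^1}\sum_i\|\gamma_i'\|^q\big)^{2/q}$, if $p=2$ and $q=1+1/m$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Take the extension that is homogeneous of degree $0$.

(b) Let $P$ be a value of $\gamma$. Since $p>k$, Morrey's inequality gives $\calG(\gamma,P)\leq s:=C\calE_p(\gamma,\mathbb S^k)^{1/p}$. So all sheets of $\gamma$ lie in the union $\Omega$ of the closed balls of radius $s$ centered at the $P_j$. Each of the finitely many components of $\Omega$ has diameter at most $2Qs$. Choose a point in each component, and let $b(y)$ be the point chosen in the component of $y$. For $\beta=Q^{-3/2}$ put
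$$
v(r\theta)=\bigoplus_i\lseg b(\gamma_i(\theta))+r^\beta\big(\gamma_i(\theta)-b(\gamma_i(\theta))\big)\rseg .
$$
As $b$ is locally constant on $\Omega$,
$$|Dv|^2\leq r^{2\beta-2}\big(|D\gamma|^2+4\beta^2Q^3s^2\big)=r^{2\beta-2}\big(|D\gamma|^2+4s^2\big).$$
It remains to note that $\int_0^1r^{\beta p-p+k}\,dr=1/(\beta p)$.

(c) By \cite[Proposition 1.5]{DS} we can write $\gamma(z)=\oplus_l\oplus_{\zeta^{Q_l}=z}\lseg h_l(\zeta)\rseg$, where $\sum_lQ_l=Q$ and the $h_l:\mathbb S^1\to\R^n$ are Lipschitz. Extend each $h_l$ harmonically to the disk, and extend $\gamma$ by the same formula. By conformal invariance the energy is
$$
2\pi\sum_l\sum_{j\neq0}|j|^{-1}\big\|\widehat{h_l'}(j)\big\|^2\leq C\sum_l\|h_l'\|_{L^q}^2 .
$$
Here we used H\"older's inequality and the Hausdorff--Young inequality, whose constant for Hilbert space valued functions does not depend on $n$. Now $\|h_l'\|_{L^q}^q=Q_l^{q-1}A_l$, where $A_l$ is the integral of $\sum\|\gamma_i'\|^q$ over the sheets of the $l$-th group. Since $2/q\geq1$, we have $\sum_lA_l^{2/q}\leq(\sum_lA_l)^{2/q}$, and (c) follows.
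\end{proof}

Let $h\leq1/2$ be the inverse of an integer. Divide the boundary of $[-1,1]^m$ into cubes of side $2h$ and project radially onto $S$. Let $K_j$ be the $j$-skeleton of this cell complex. Its cells are uniformly bilipschitz to cubes of side $h$, and $\calH^j(K_j)\leq Ch^{j+1-m}$. The next lemma applies to every rotated copy of the complex.

\begin{Lemma}\label{collar}
Assume $k\leq m-2$ and $\calE_p(g,K_j)\leq Ah^{j+1-m}$ for $k\leq j\leq m-1$. Assume also that $g|_{K_k}$ has a $W^1_p$ extension $\tilde g$ to every $(k+1)$-cell, and let $\Lambda$ be the sum of the energies of these extensions. Then
$$\calC(g)\leq CAh+C\Lambda .$$
\end{Lemma}

\begin{proof}
On a cell of size $h$ and dimension at least $k+2>p$, the extension of degree $0$ has energy at most $Ch$ times that of its boundary values. We extend $\tilde g$ in this way to all of $S$, one dimension at a time. Then $\calE_p(\tilde g,K_j)\leq C\Lambda$ for $j\geq k+1$.

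Identify $B\setminus B(0,1-h)$ with $S\times[0,h]$. Let $v=g$ on $S\times\{0\}$, $v=\tilde g$ on $S\times\{h\}$, and $v(x,t)=g(x)$ on $K_k\times[0,h]$. For $j=k+1,\dots,m-1$ in turn, extend $v$ with degree $0$ to $F\times[0,h]$ for every $j$-cell $F$. The energy $e_j$ of $v$ on $K_j\times[0,h]$ satisfies
$$
e_k\leq Ah^{k+2-m},\qquad e_j\leq Ch\big(e_{j-1}+Ah^{j+1-m}+\Lambda\big).
$$
Hence $e_{m-1}\leq CAh+C\Lambda$. In $B(0,1-h)$ we take the cone over $\tilde g$, whose energy is at most $C\Lambda$.
\end{proof}

\begin{Proposition}\label{small}
There is $c_0=c_0(m,p)\in(0,1)$ with the following property. Let $a=c_0Q^{-5/2}$ if $p\geq3$ is an integer, and $a=c_0Q^{-1}$ otherwise. If $g$ has flux at most $a$, then $\calC(g)\leq\frac1{2(m-p)}$.
\end{Proposition}

\begin{proof}
For a Borel function $F\geq0$ on $S$ and the Haar probability measure on $SO(m)$,
$$
\int_{SO(m)}\int_{RK_j}F\,d\calH^j\,dR=\frac{\calH^j(K_j)}{\calH^{m-1}(S)}\int_SF .
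$$
By Chebyshev's inequality there is $A=A(m)$ such that, given at most $m+2$ pairs $(F,j)$, some rotation $R$ satisfies
\begin{equation}\label{fubini}
\int_{RK_j}F\,d\calH^j\leq Ah^{j+1-m}\int_SF
\end{equation}
for all of them. We may also require that $g$ be differentiable at $\calH^j$ almost every point of $RK_j$, for every $j$.

We always include the pairs $(|Dg|^p,j)$ for $k\leq j\leq m-1$. We fix $h=h(m,p)$ so that the term $CAh$ in Lemma~\ref{collar} is at most $\frac1{4(m-p)}$. From now on constants may depend on $h$. It suffices to show that $\Lambda$ can be made at most $Cc_0$.

\emph{Case 1: $p=2$.} Here $k=1\leq m-2$. We add the pair $(\sum_i\|Dg_i\|^q_{\rm HS},1)$. Lemma~\ref{sheets}, \eqref{fubini} and Lemma~\ref{fill}(c) give
$$
\Lambda\leq CQ^{2-2/q}(Qa^q)^{2/q}=CQ^2a^2\leq Cc_0 .
$$

\emph{Case 2: $p\neq2$.} By (F2) choose $P$ so that $D=\calG(g,P)$ satisfies $\int_SD^p\leq C$, and add the pair $(D^p,k)$. Since $|\nabla D|\leq|Dg|$ and $p>k$, Morrey's inequality on each $k$-cell shows that $D\leq s$ on $RK_k$. The constant $s=s(m,p)\geq1$ is known before $R$ is chosen, so we may add the pair $(\mathbf 1_{\{D\leq s\}}|Dg|^p,k)$. By Lemma~\ref{near},
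$$
\calE_p(g,RK_k)\leq C\int_{\{D\leq s\}}|Dg|^p\leq CQa\leq Cc_0 .
$$
If $k=m-1$ the left side equals $1$, which is impossible for small $c_0$. So $k\leq m-2$. By Lemma~\ref{fill}, we get $\Lambda\leq CQa$ if $p$ is not an integer, and $\Lambda\leq CQ^{5/2}a$ if it is. In both cases $\Lambda\leq Cc_0$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We claim that, for $\delta=c\,Q^{-\kappa(p)}$ with $c$ small, every Lipschitz map $g:S\to\QQn$ satisfies
\begin{equation}\label{comparison}
\calC(g)\leq\frac{\calE_p(g,S)}{m-p+2p\delta}.
\end{equation}
By homogeneity assume $\calE_p(g,S)=1$. If $p=m$, then \eqref{comparison} follows from Lemma~\ref{fill}(b), because $\kappa(p)\geq3/2$. If $p<m$, take $a$ as in Proposition~\ref{small}. Then $(a/\sqrt Q)^{\max\{2,p'\}}$ is a constant multiple of $Q^{-\kappa(p)}$. Either Lemma~\ref{radial} or Proposition~\ref{small} applies to $g$, and each gives \eqref{comparison}.

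To pass to Sobolev data we use \cite[Theorem 3.1]{BDW}. It states that for $g_1,g_2\in W^1_p(S,\QQl)$ and small $\varepsilon>0$, there is a Sobolev map on $B\setminus B(0,1-\varepsilon)$ with outer trace $g_1$, inner trace $g_2(\cdot/(1-\varepsilon))$, and energy at most
\begin{equation}\label{luckhaus}
C(m,p,Q)\Big(\varepsilon\,\calE_p(g_1,S)+\varepsilon\,\calE_p(g_2,S)+\varepsilon^{1-p}\int_S\calG(g_1,g_2)^p\Big).
\end{equation}
This term will tend to $0$, so its dependence on $Q$ is harmless.

Let $y\in B(x,r)$ and $E(\rho)=\calE_p(u,B(y,\rho))$ for $\rho\leq r$. Take Lipschitz maps $u_j\to u$ on $B(y,r)$ as in (F1). After composing with orthogonal projections, which do not increase the energy, we may assume that each $u_j$ has a finite dimensional target. By lower semicontinuity the energies converge on every annulus centered at $y$. Passing to a subsequence and using Fatou's lemma, we get for almost every $\rho$
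$$
u_j\to u\ \text{ in }L^p(\partial B(y,\rho)),\qquad\liminf_j\int_{\partial B(y,\rho)}|Du_j|^p\leq E'(\rho).
$$
Fix such a $\rho$, for which moreover the trace of $u$ on $\partial B(y,\rho)$ is its restriction and is Sobolev. Join this trace to that of $u_j$ across an annulus of width $\varepsilon\rho$ by \eqref{luckhaus}, and fill the inner ball using \eqref{comparison}. Let $j\to\infty$ along a subsequence realizing the lower limit, and then let $\varepsilon\to0$. Almost minimality gives
$$
E(\rho)\leq\frac{1+\omega(\rho)}{m-p+2p\delta}\,\rho E'(\rho)\leq\frac{\rho E'(\rho)}{m-p+p\delta}.
$$
The second inequality holds because $\omega(\rho)\leq\delta/m\leq p\delta/(m-p+p\delta)$. Thus $\rho^{p-m-p\delta}E(\rho)$ is nondecreasing on $(0,r]$, and (F3) yields \eqref{holder}.\qed

\section{Regularity of stationary maps}

Let $d>0$. A Radon measure $\mu$ on an open set is \emph{$d$ monotonic} if
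$$\Theta(x,r)=r^{-d}\mu(B(x,r))$$
is nondecreasing in $r$ as long as the ball stays in that set. This property passes to weak limits. We use Marstrand's theorem \cite[Theorem 14.10]{Mattila}: if $\lim_{r\to0}\Theta(x,r)$ exists and is positive and finite on a set of positive $\mu$ measure, then $d$ is an integer.

It is known for stationary $p$ harmonic maps into manifolds that energy does not concentrate when $p$ is not an integer; see \cite{NVV}. We need a quantitative form of this phenomenon.

\begin{Lemma}\label{marstrand}
Let $d\in(0,m)$ not be an integer. There are $\gamma,C>0$, depending only on $m$ and $d$, such that every $d$ monotonic probability measure $\mu$ on $B(0,3)$ satisfies
$$
\int_{B(0,1)}\Theta(x,r)\,d\mu(x)\leq Cr^\gamma\qquad(0<r\leq1).
$$
\end{Lemma}

\begin{proof}
We first show that for every $\eta>0$ there is $\theta\in(0,1)$ such that every finite $d$ monotonic measure $\mu$ on a ball $B(z,3R)$ satisfies
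\begin{equation}\label{onestep}
\int_{B(z,R)}\Theta(x,\theta R)\,d\mu(x)\leq\eta R^{-d}\mu(B(z,3R))^2 .
\end{equation}
By scaling assume $z=0$, $R=1$, and total mass $1$. Suppose that $\mu_j$ violates \eqref{onestep} with $\theta=1/j$. A subsequence converges weakly on $B(0,3)$ to a $d$ monotonic measure $\mu$. Fix $\theta<1$. For large $j$, monotonicity shows that $\mu_j\otimes\mu_j$ gives mass at least $\eta\theta^d$ to the compact set $\{(x,y):|x|\leq1,\ |x-y|\leq\theta\}$. The same is then true of $\mu\otimes\mu$. Letting $\theta\to0$, dominated convergence gives
$$\int_{\{|x|\leq1\}}\Theta(x,0+)\,d\mu(x)\geq\eta .$$
This contradicts Marstrand's theorem, and \eqref{onestep} is proved.

Now let $\mu$ be as in the statement, and put $I(\rho,r)=\int_{B(0,\rho)}\Theta(x,r)\,d\mu(x)$. Let $z$ range over a maximal $R$-separated subset of $B(0,\rho)$. The balls $B(z,R)$ cover $B(0,\rho)$, the balls $B(z,3R)$ have overlap at most $N=N(m)$, and
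$$\mu(B(z,3R))^2\leq\int_{B(z,3R)}\mu(B(x,6R))\,d\mu(x).$$
Summing \eqref{onestep} with $\eta=1/(2\cdot6^dN)$ gives
$$
I(\rho,\theta R)\leq\tfrac12I(\rho+3R,6R)\qquad\text{if }\rho+9R\leq3 .
$$
Let $r_j=(\theta/6)^j$, so that $I(\rho,r_{j+1})\leq\frac12I(\rho+r_j/2,r_j)$. Since $\sum_jr_j/2<1$, iteration gives $I(1,r_j)\leq2^{-j}I(2,1)\leq2^{-j}$. Intermediate radii follow by monotonicity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stat}]
Let $\mu=|Du|^p\,dx$ and $d=m-p$. We test \eqref{squeeze} with radial vector fields, as is done for $p=2$ in \cite[Section 5]{BDW}, and get
\begin{equation}\label{mono}
\Theta(x,R)-\Theta(x,r)=p\int_{B(x,R)\setminus B(x,r)}|y-x|^{-d}\,|Du|^{p-2}|\partial_\nu u|^2\,dy ,
\end{equation}
where $\partial_\nu$ is the radial derivative from $x$. So $\mu$ is $d$ monotonic. It suffices to prove that
\begin{equation}\label{decay}
\Theta(x,r)\leq\big(1-cQ^{-\kappa(p)}\big)\,\Theta(x,3r)\qquad\text{whenever }B(x,3r)\subset U .
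\end{equation}
Indeed, iterating \eqref{decay} and using monotonicity gives the hypothesis of (F3).

By scaling in the domain and in the range, assume $x=0$, $r=1$ and $\mu(B(0,3))=1$. We may also assume $\Theta(0,1)\geq\frac12\Theta(0,3)$, that is, $\mu(B)\geq3^{-d}/2$, since otherwise \eqref{decay} holds.

By (F2) choose $P$ so that $D=\calG(u,P)$ satisfies $\int_{B(0,3)}D^p\leq C$. At every Lebesgue point $y\in B$ of $D$, Poincar\'e's inequality on dyadic balls gives
$$
D(y)\leq C+C\sum_{j\geq0}\Theta(y,2^{-j})^{1/p}.
$$
This holds $\mu$ almost everywhere, because $\mu$ is absolutely continuous. By H\"older's inequality and Lemma~\ref{marstrand}, $\int_BD\,d\mu\leq C$. Hence there is $s=s(m,p)\geq1$ with
$$
\mu(B\cap\{D\leq s\})\geq3^{-d}/4 .
$$

Let $\chi\geq0$ be a radial cutoff, equal to $1$ on $B$ and supported in $B(0,2)$. We test \eqref{squash} with $Y(x,y)=\chi(x)\nabla\varphi(y)$, where $\varphi=\varphi_{P,s}$ is given by \eqref{phi}. Write $V=B(0,2)\setminus B$. By \eqref{hess} and $\|\nabla\varphi\|\leq1$,
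\begin{equation}\label{fluxstat}
\frac cQ\leq\int\chi\,|Du|^{p-2}H_\varphi(u)\leq C\sqrt Q\int_V|Du|^{p-2}|\partial_\nu u| .
\end{equation}
Put $\Delta=\int_V|Du|^{p-2}|\partial_\nu u|^2$. If $p>2$, the last integral in \eqref{fluxstat} is at most
$$\Delta^{1/2}\Big(\int_V|Du|^{p-2}\Big)^{1/2}\leq C\Delta^{1/2}.$$
If $p<2$, then $|\partial_\nu u|\leq|Du|$ implies
$$|Du|^{p-2}|\partial_\nu u|\leq\big(|Du|^{p-2}|\partial_\nu u|^2\big)^{1/p'},$$
so that integral is at most $C\Delta^{1/p'}$. In both cases
$$\Delta\geq c\,Q^{-\frac32\max\{2,p'\}}=c\,Q^{-\kappa(p)}.$$
By \eqref{mono} we have $\Theta(0,3)-\Theta(0,1)\geq c\Delta$, and \eqref{decay} follows.
\end{proof}

\section{Stationary maps of low degree}

We prove Theorem~\ref{ex}. Adding variables on which a map does not depend preserves \eqref{squeeze} and \eqref{squash}, by Fubini's theorem. So we take $m=2$ if $p<2$, and $m=3$ if $p=2$. Equation \eqref{squeeze} says that
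$$
T=|Df|^pI-p|Df|^{p-2}\sum_iDf_i^*Df_i
$$
is divergence free. Both equations hold on any open set where $f$ locally consists of smooth sheets solving $\operatorname{div}(|Df|^{p-2}Df_i)=0$.

\subsection*{The case $1<p<2$} In complex notation let
$$
f(re^{i\theta})=\bigoplus_{j=1}^Q\lseg r^\alpha e^{i(\theta+2\pi j)/Q}\rseg,\qquad\alpha\big((p-1)\alpha+2-p\big)=Q^{-2},\quad\alpha>0 .
$$
Then $\alpha\leq Q^{-2}/(2-p)$, and $|Df|$ is a constant multiple of $r^{\alpha-1}$. The equation for $\alpha$ says exactly that the sheets solve the system off the origin.

Multiply the test fields by a radial cutoff $\chi_\varepsilon$ that vanishes for $r<\varepsilon$ and equals $1$ for $r>2\varepsilon$. The error in \eqref{squash} is $O(\varepsilon^{1+(\alpha-1)(p-1)})$, which tends to $0$. The error in \eqref{squeeze} is $\int\langle T\nabla\chi_\varepsilon,X\rangle$. Since $T(-x)=T(x)$, we may replace $X$ by $X-X(0)$ in it. It is then at most $C\int_{B(0,2\varepsilon)}|T|$, which also tends to $0$.

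\subsection*{The case $p=2$} We use the observation of \cite{HS} that the squeeze variations of different groups of sheets can cancel. The cancellation is forced by symmetry, an idea used for two valued harmonic forms in \cite{TW}. For $Q<16$ a linear map will do, so let $N=\lfloor Q/4\rfloor\geq4$.

Let $\gamma_+\subset\mathbb S^2$ be the short arc from $e_1$ to $e_2$, and let $\gamma_-=-\gamma_+$. Take copies $S_1,\dots,S_N$ of $\mathbb S^2$. For $1\leq j<N$, glue $S_j$ to $S_{j+1}$ crosswise, along $\gamma_+$ if $j$ is odd and along $\gamma_-$ if $j$ is even. This gives a connected compact Riemann surface $\Sigma$ and a covering $\pi:\Sigma\to\mathbb S^2$ of degree $N$, with simple branch points over $\pm e_1,\pm e_2$.

Let $\lambda>0$ be the first nonzero eigenvalue of the Laplacian of the pulled back metric, and $\psi$ a real eigenfunction. In a holomorphic chart $\psi$ solves an elliptic equation with smooth coefficients, so it is smooth there.

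Fix a smooth $\zeta:\mathbb S^2\to[-\frac12,\frac12]$ equal to $\pm\frac12$ near $\gamma_\pm$. The function equal to $j-(-1)^j\zeta$ on $S_j$ is smooth on $\Sigma$. Its Dirichlet integral is at most $CN$, and its squared $L^2$ distance from the constants is at least $cN^3$. Hence $\lambda\leq CN^{-2}$. Define $\alpha>0$ by $\alpha(\alpha+1)=\lambda$, so that $\alpha\leq CQ^{-2}$. Let
$$
f_0(x)=\bigoplus_{w\in\pi^{-1}(x/|x|)}\lseg|x|^\alpha\psi(w)\rseg,\qquad f=(Q-4N)\lseg0\rseg\oplus\bigoplus_{R\in\Gamma}f_0\circ R .
$$
Here preimages are counted with multiplicity, and $\Gamma$ is the group of the four diagonal matrices in $SO(3)$.

The map $f$ is continuous, nonzero and homogeneous of degree $\alpha$. Its sheets are harmonic off the union $Z$ of the first two coordinate axes. In the rest of the proof constants may depend on $f$. Since the branch points are simple,
$$
|Df|^2\leq C\,|x|^{2\alpha-1}/\operatorname{dist}(x,Z).
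$$
So $f$ is locally of class $W^1_2$. As $Z$ has zero capacity, \eqref{squash} holds.

It remains to check \eqref{squeeze} across $Z$. First let $X$ be supported near a point of the first axis other than $0$. Write $x=(t,z)\in\R\times\R^2$, and cut off with $\chi_\varepsilon(|z|)$. In the error $\int\langle T\nabla\chi_\varepsilon,X\rangle$, replacing $X(t,z)$ by $X(t,0)$ costs at most $C\int_{\{|z|<2\varepsilon\}}|T|$, taken near the support of $X$, and this tends to $0$.

Since $f(t,-z)=f(t,z)$, the vector $\int T\nabla\chi_\varepsilon\,dz$ is parallel to $e_1$. Its component along $e_1$ is
$$
-2\int\sum_i\partial_tf_i\;\nabla_zf_i\cdot\nabla\chi_\varepsilon\,dz .
$$
The identity $t\,\partial_tf_i+z\cdot\nabla_zf_i=\alpha f_i$ shows that $\partial_tf$ is bounded here, while $|\nabla_zf|\leq C|z|^{-1/2}$. So this component is $O(\varepsilon^{1/2})$. The second axis is treated in the same way, and $T$ is divergence free in $\R^3\setminus\{0\}$.

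Finally, a cutoff at the origin produces an error of at most $C\varepsilon^{-1}\int_{B(0,2\varepsilon)}|Df|^2=O(\varepsilon^{2\alpha})$. This proves \eqref{squeeze}, and with it Theorem~\ref{ex}.\qed

\begin{thebibliography}{99}

\bibitem{Almgren} F.~J.~Almgren, \emph{Almgren's big regularity paper}. World Scientific, River Edge, NJ, 2000.

\bibitem{BG} L.~Boccardo and T.~Gallou\"et, \emph{Non-linear elliptic and parabolic equations involving measure data}. J. Funct. Anal. \textbf{87} (1989), 149--169.

\bibitem{BDPG} P.~Bouafia, T.~De Pauw and J.~Goblet, \emph{Existence of $p$ harmonic multiple valued maps into a separable Hilbert space}. arXiv:1402.3497.

\bibitem{BDW} P.~Bouafia, T.~De Pauw and C.~Wang, \emph{Multiple valued maps into a separable Hilbert space that almost minimize their $p$ Dirichlet energy or are squeeze and squash stationary}. arXiv:1402.3232.

\bibitem{DS} C.~De Lellis and E.~N.~Spadaro, \emph{$Q$-valued functions revisited}. Mem. Amer. Math. Soc. \textbf{211} (2011), no.~991.

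\bibitem{GZ} J.~Goblet and W.~Zhu, \emph{Regularity of Dirichlet nearly minimizing multiple-valued functions}. arXiv:0706.1077.

\bibitem{HS} J.~Hirsch and L.~Spolaor, \emph{Interior regularity for two-dimensional stationary $Q$-valued maps}. arXiv:2211.09052.

\bibitem{Lee} S.~Lee, \emph{Interior regularity for Dir-stationary multi-valued maps}. arXiv:2612.14962.

\bibitem{Lin} C.-C.~Lin, \emph{Interior continuity of two-dimensional weakly stationary-harmonic multiple-valued functions}. arXiv:1108.0233.

\bibitem{Lu} S.~Luckhaus, \emph{Partial H\"older continuity for minima of certain energies among maps into a Riemannian manifold}. Indiana Univ. Math. J. \textbf{37} (1988), 349--367.

\bibitem{Mattila} P.~Mattila, \emph{Geometry of sets and measures in Euclidean spaces}. Cambridge University Press, 1995.

\bibitem{NVV} A.~Naber, D.~Valtorta and G.~Veronelli, \emph{Quantitative regularity for $p$-harmonic maps}. Comm. Anal. Geom. \textbf{27} (2019).

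\bibitem{Sp} E.~N.~Spadaro, \emph{Complex varieties and higher integrability of Dir-minimizing $Q$-valued functions}. arXiv:0910.5890.

\bibitem{TW} C.~H.~Taubes and Y.~Wu, \emph{Examples of singularity models for $\mathbb Z/2$ harmonic 1-forms and spinors in dimension three}. Proceedings of the G\"okova Geometry-Topology Conferences 2018/2019.

\end{thebibliography}
\end{document}
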